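\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\one{\mathbf 1}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{D}{\longrightarrow}}
\newcommand\eps{\varepsilon}
\newcommand\bk{\bar\kappa}
\newcommand\wick[1]{{:}#1{:}}

\begin{document}

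\title[Subgraph Count Fluctuations of Every Order]{Subgraph Counts in $W$-Random Graphs Have Fluctuations of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graphons, subgraph counts, degenerate $U$-statistics, Wiener chaos, list colorings.}
\subjclass[2020]{05C80, 60F05, 05C15}

\begin{abstract}
Let $X_n(H,W)$ count the copies of a $k$-vertex graph $H$ in the random graph on $n$ vertices sampled from a graphon $W$. Bhattacharya, Chatterjee, and Janson found its limits on the scales $n^{k-1/2}$ and $n^{k-1}$. They observed that both can vanish, and asked whether the principal degree $d$, which determines the true scale $n^{k-d/2}$, can be arbitrarily large. We write down the non-degenerate limit in all cases and show that every $d$ occurs. The balanced complete tripartite graphon realizes each $d\ge2$ with a connected graph on $O(d)$ vertices, which is optimal up to the constant. Moreover, for each $d$ the standardized limit laws are dense among the standardized laws of the $d$-th Wiener chaos. We also prove that if $H$ is bipartite, then $d\ge3$ forces $W$ to be a $\{0,1\}$-valued step function. This yields an algorithm that decides which bipartite graphs admit higher-order limits. A self-similar example shows that the step function conclusion fails for general $H$.
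\end{abstract}

\maketitle

\section{Introduction}

Let $W:[0,1]^2\to[0,1]$ be a \emph{graphon}, that is, a symmetric measurable function. To sample the \emph{$W$-random graph} $G(n,W)$, give the vertices of $[n]=\{1,\dots,n\}$ independent uniform labels $U_1,\dots,U_n\in[0,1]$, and then include each edge $ij$ independently with probability $W(U_i,U_j)$; see \cite{Lovasz} for background. For a simple graph $H$ with $k$ vertices, let $X_n(H,W)$ be the number of unlabelled copies of $H$ in $G(n,W)$.

For constant $W$, the asymptotic normality of $X_n(H,W)$ is classical \cite{Rucinski}. For general $W$ there is a Gaussian limit on the scale $n^{k-1/2}$ \cite{FMN}, but its variance may be zero. Hladk\'y, Pelekis, and \v Sileikis \cite{HPS} treated this situation for cliques, and Bhattacharya, Chatterjee, and Janson \cite{BCJ} for all $H$. On the scale $n^{k-1}$ the limit is then the sum of a Gaussian variable and an independent weighted sum of centered chi-squared variables. Chatterjee, Dan, and Bhattacharya \cite{CDB} obtained the joint limits on these two scales. Related quantitative approximations are due to Kaur and R\"ollin \cite{KR}, for centered subgraph counts, and to Huang, Austern, and Orbanz \cite{HAO}, whose invariance principle allows degeneracy of any order.

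The second limit may vanish too. The theory of Janson and Nowicki \cite{JN} then gives a limit on a scale $n^{k-d/2}$, where $d\ge3$ is called the \emph{principal degree}. That theory does not say which degrees or which laws actually arise from subgraph counts. The only example with $d\ge3$ that we know of in the literature is the $3$-star in the balanced complete bipartite graphon, where $d=4$ \cite[Example 4.6]{BCJ}. Two problems are posed in \cite[Section 5.4]{BCJ}: to determine the graphs $H$ for which $d\ge3$ is possible, and to decide whether $d$ is unbounded.

In this paper we solve the second problem and determine the whole range of possible behavior. We first extend the main theorem of \cite{BCJ} to an explicit limit that is never degenerate (Theorem \ref{thm:limit}). We then show that every $d\ge2$ occurs for one fixed graphon, with a connected graph on $O(d)$ vertices (Theorem \ref{thm:degree}). Hence the largest principal degree of a graph with at most $k$ vertices is $\Theta(k)$. Furthermore, every element of the $d$-th Wiener chaos that is a polynomial with rational coefficients in independent standard Gaussians is, up to a positive factor, the limit of a connected subgraph count (Theorem \ref{thm:laws}).

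For the first problem we give an algorithmic answer when $H$ is bipartite, and an explicit one for stars. Both rest on a rigidity theorem: if $H$ is bipartite and $d\ge3$, then $W$ is a $\{0,1\}$-valued step function (Theorem \ref{thm:rigid}). We show that this rigidity is false for general $H$ (Theorem \ref{thm:infinite}). The first problem remains open for non-bipartite graphs.

\subsection{Organization}
Section \ref{sec:main} states the main results, and Section \ref{sec:ex} computes the limit for step functions. Section \ref{sec:deg} concerns the pairs $(H,W)$ with $d\ge3$. The five theorems are proved in Sections \ref{sec:pflimit}--\ref{sec:pfinfinite}.

\section{Higher-Order Limits of Subgraph Counts}\label{sec:main}

\subsection{Preliminaries}
Throughout, $V(H)=[k]$ and
\[
F(x_1,\dots,x_k):=\prod_{ab\in E(H)}W(x_a,x_b),\qquad t=t(H,W):=\int_{[0,1]^k}F .
\]
Then $\E X_n(H,W)=(n)_k\,t/|\Aut(H)|$, where $(n)_k=n(n-1)\cdots(n-k+1)$. We always assume $0<t<1$, since otherwise $X_n(H,W)$ is deterministic.

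Let $I_j$ be the $j$-fold Wiener--It\^o integral on $[0,1]$, normalized by $\E I_j(f)^2=j!\,\|f\|_2^2$ for symmetric $f$. Its range is the $j$-th Wiener chaos. If $Q$ is a homogeneous polynomial of degree $j$ and $\xi$ is a vector of elements of the first chaos, then $\wick{Q(\xi)}$ denotes the projection of $Q(\xi)$ onto the $j$-th chaos. We have
\[
I_j(f_1\otimes\dots\otimes f_j)=\wick{I_1(f_1)\cdots I_1(f_j)},\qquad
\wick{Z_1^{\alpha_1}\cdots Z_r^{\alpha_r}}=h_{\alpha_1}(Z_1)\cdots h_{\alpha_r}(Z_r),
\]
where the $Z_l$ are independent standard Gaussians and the $h_j$ are the monic Hermite polynomials \cite[Chapters 3 and 7]{GHS}.

\subsection{Conditional Densities and the Principal Degree}
For a tuple $\mathbf a=(a_1,\dots,a_j)$ of distinct vertices of $H$, let $t_{\mathbf a}(x_1,\dots,x_j)$ be the expectation of $F(U_1,\dots,U_k)$ given $U_{a_1}=x_1,\dots,U_{a_j}=x_j$. Summing over all such tuples, put
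\[
\kappa_j:=\sum_{\mathbf a}t_{\mathbf a},\qquad \bk_j:=\kappa_j-(k)_j\,t\qquad(1\le j\le k).
\]
Let $t^-_{a,b}$ be the function $t_{a,b}$ computed after deleting the edge $ab$ from $H$, if it is present. Let $A$ and $B$ be the sums of $t^-_{a,b}$ over the ordered pairs of distinct non-adjacent vertices and of adjacent vertices, respectively. Then
\begin{equation}\label{eq:AB}
\kappa_2=A+WB,\qquad\text{and we set}\qquad \sigma^2:=\frac{1}{2|\Aut(H)|^2}\int_{[0,1]^2}W(1-W)B^2 .
\end{equation}
In the language of \cite{BCJ}, the graphon is $H$-regular when $\bk_1=0$, the $2$-point conditional graphon is $\kappa_2/(2|\Aut(H)|)$, and $\sigma^2=\sigma^2_{H,W}$ (see \cite[Section 4.2]{BCJ}).

\begin{definition}
The \emph{principal degree} $d(H,W)$ is the least $j\ge1$ such that either $\bk_j$ is not a.e.\ zero, or $j=2$ and $\sigma>0$.
\end{definition}

\subsection{Statement of the Main Results}

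\begin{theorem}\label{thm:limit}
If $0<t(H,W)<1$, then $d=d(H,W)$ is well defined, $d\le k$, and
\begin{equation}\label{eq:limit}
\frac{X_n(H,W)-\E X_n(H,W)}{n^{k-d/2}}\dto Y(H,W):=\frac{I_d(\bk_d)}{d!\,|\Aut(H)|}+\one\{d=2\}\,\sigma Z,
\end{equation}
where $Z$ is an independent standard Gaussian. The limit has positive variance.
\end{theorem}

\begin{remark}
The cases $d\le2$ are \cite[Theorem 2.9]{BCJ}, written with stochastic integrals as in \cite{CDB}. For $d\ge3$, a limit in abstract form is provided by \cite[Theorem 3]{JN}, as noted in \cite{BCJ}. The additional observation here is that the edge randomness then plays no role, so that the limit is given by the single kernel $\bk_d$. Our $d$ agrees with the principal degree in those papers, since only one power of $n$ can give a non-degenerate limit.
\end{remark}

The next two theorems show that nothing in \eqref{eq:limit} can be discarded. Let $W_q$ be the complete $q$-partite graphon with parts of equal measure.

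\begin{theorem}\label{thm:degree}
For each $q\ge3$ there is a constant $C_q$ with the following property. For every $d\ge2$ and every $q$-colorable graph $H_0$, there is a connected graph $H$ that contains $H_0$ as an induced subgraph and satisfies
\[
d(H,W_q)=d,\qquad |V(H)|\le C_q\bigl(d+|V(H_0)|\bigr).
\]
The limit $Y(H,W_q)$ is a positive multiple of $\sum_{i=1}^qh_d(\zeta_i)$, where the $\zeta_i$ are jointly Gaussian with mean $0$, variance $1$, and correlations $-1/(q-1)$.
\end{theorem}

Let $d^*(k)$ be the maximum of $d(H,W)$ over all $W$ and all $H$ with at most $k$ vertices. Theorems \ref{thm:limit} and \ref{thm:degree} give, for an absolute constant $c>0$,
\begin{equation}\label{eq:linear}
ck\le d^*(k)\le k\qquad(k\ge2).
\end{equation}

\begin{theorem}\label{thm:laws}
For all $d,r\ge1$ there is a complete multipartite graphon $W$, with $\max\{3,r+1\}$ parts, that has the following property. Let
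\[
Y=\sum_{\alpha_1+\dots+\alpha_r=d}c_\alpha\,h_{\alpha_1}(Z_1)\cdots h_{\alpha_r}(Z_r),
\]
where the $c_\alpha$ are rational and not all zero. Then there is a connected graph $H$ such that $d(H,W)=d$ and $Y(H,W)$ has the law of a positive multiple of $Y$.
\end{theorem}

As $r$ varies, these variables $Y$ are $L^2$-dense in the $d$-th chaos. Thus, for each $d\ge3$, the standardized limit laws of principal degree $d$ form a weakly dense subset of the laws of unit-variance elements of the $d$-th chaos.

\section{Examples}\label{sec:ex}

Let $G$ be a graph on $[q]$, with loops allowed, and let $S_1,\dots,S_q$ partition $[0,1]$ into sets of measures $p_1,\dots,p_q>0$. The \emph{block graphon} $W_{G,p}$ equals $1$ on $S_i\times S_j$ if $ij\in E(G)$, and $0$ otherwise. Define
\[
P(z):=\sum_{\phi}\prod_{a\in V(H)}z_{\phi(a)},\qquad \R_0^q:=\Bigl\{y\in\R^q:\sum_iy_i=0\Bigr\},
\]
where $\phi$ runs over the homomorphisms $H\to G$. Thus $t=P(p)$. For $G=K_q$, the polynomial $P$ is Stanley's chromatic symmetric function \cite{Stanley} in $q$ variables.

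\begin{lemma}\label{lem:block}
Let $W=W_{G,p}$ and $d=d(H,W)$. Then
\[
P(p+y)=t+Q(y)+O(|y|^{d+1}),\qquad y\in\R^q_0,
\]
where $Q$ is homogeneous of degree $d$ and not identically zero on $\R_0^q$. Moreover, $Y(H,W)=\wick{Q(\xi)}/|\Aut(H)|$, where $\xi$ is centered Gaussian with covariance $\operatorname{diag}(p)-pp^{\mathsf T}$.
\end{lemma}

\begin{proof}
Here $\sigma=0$. The function $g=\sum_iy_i\one_{S_i}/p_i$ has mean zero, so
\[
P(p+y)=\int F\prod_{a}\bigl(1+g(x_a)\bigr)=t+\sum_{j=1}^k\frac1{j!}\int\bk_j\,g^{\otimes j}.
\]
The terms with $j<d$ vanish. The $d$-th term is $Q(y)=\frac1{d!}\sum c_{i_1\dots i_d}y_{i_1}\cdots y_{i_d}$, where the $c_{i_1\dots i_d}$ are the values of the step function $\bk_d$. By the minimality of $d$, this function integrates to zero in each variable. Hence $\bk_d=\sum c_{i_1\dots i_d}\bigotimes_l(\one_{S_{i_l}}-p_{i_l})$, and $I_d(\bk_d)/d!=\wick{Q(\xi)}$ with $\xi_i=I_1(\one_{S_i}-p_i)$. This variable is non-zero and $\xi\in\R_0^q$, so $Q$ does not vanish on $\R_0^q$.
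\end{proof}

\begin{example}[Two parts]\label{ex:two}
Let $G=K_2$, and let $H$ be bipartite, with the two sides of its $i$-th component differing in size by $m_i$. For $z=(e^\theta,e^{-\theta})/(2\cosh\theta)$,
\begin{equation}\label{eq:two}
\log P(z)=\text{const}+\sum_i\log\cosh(m_i\theta)-k\log\cosh\theta .
\end{equation}
The coefficients of $\theta^2$ and $\theta^4$ both vanish only if $\sum m_i^2=\sum m_i^4=k$, which forces $H$ to have no edges. So $d(H,W_2)\in\{2,4\}$, and the condition $q\ge3$ in Theorem \ref{thm:degree} is necessary.
\end{example}

\begin{example}[Stars]\label{ex:star}
Let $H=K_{1,s}$ with $s\ge2$, and $G=K_q$ with $q\ge3$. On the simplex, $P(z)=\sum_ig(z_i)$ with $g(x)=x(1-x)^s$; this function was studied by Fadnavis \cite{Fadnavis} in connection with the birthday problem. The quadratic term of $P(p+y)$ vanishes on $\R_0^q$ exactly when all $g''(p_i)$ are zero, because it forces $g''(p_i)+g''(p_j)=0$ for all $i\ne j$. The only zero of $g''$ in $(0,1)$ is the simple zero $2/(s+1)$. Hence $d\ge3$ if and only if $s=2q-1$ and $p$ is uniform, and in that case $d=3$.
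\end{example}

\section{Structure of the Higher-Order Degeneracies}\label{sec:deg}

Call $H$ \emph{exceptional} if $d(H,W)\ge3$ for some $W$ with $0<t(H,W)<1$. Cliques are not exceptional \cite{HPS}, and neither are $C_4$ and $K_{1,2}$ \cite{BCJ}. On the other hand, by Theorem \ref{thm:degree}, every graph is an induced subgraph of a connected exceptional graph. For bipartite $H$, the next theorem reduces the search for $W$ to finite graphs.

\begin{theorem}\label{thm:rigid}
If $H$ is bipartite and $d(H,W)\ge3$, then $W$ is a.e.\ equal to a block graphon. In particular, $Y(H,W)$ is a polynomial in finitely many Gaussian variables.
\end{theorem}

\begin{corollary}
There is an algorithm that decides whether a given bipartite graph is exceptional.
\end{corollary}

\begin{proof}
We run two searches in parallel. The first goes through all finite graphs $G$ with loops allowed. Using Tarski's decision procedure \cite{Tarski}, it tests whether there is a $p$ with $0<P(p)<1$ at which the linear and quadratic terms of $P(p+y)$ vanish on $\R_0^q$. By Theorem \ref{thm:rigid} and Lemma \ref{lem:block}, it halts exactly when $H$ is exceptional.

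For the second search, put $c=k(k-1)t$ and
\[
\Phi(W):=\int(A+WB-c)^2+\int W(1-W)B^2=\int\bigl[(A-c)^2+2(A-c)WB+WB^2\bigr].
\]
The last expression is an explicit polynomial in densities of simple graphs. When $0<t<1$, \eqref{eq:AB} shows that $\Phi(W)=0$ if and only if $d\ge3$. In that case $W$ is $\{0,1\}$-valued and $WB\le cW$. Integrating gives $2|E(H)|t\le c\int W$, so $\int W\ge k^{-2}$. Since $H$ is contained in $K_{k,k}$, Jensen's inequality gives $t\ge(\int W)^{k^2}\ge\delta:=k^{-2k^2}$. On $\{W=0\}$ we have $c=A\le k(k-1)-2$, so also $t\le1-\delta$.

Thus $H$ is exceptional if and only if $\Psi(W):=\Phi(W)+\operatorname{dist}(t,[\delta,1-\delta])$ has a zero. The function $\Psi\ge0$ is Lipschitz in the cut distance, with a computable constant. The space of graphons is compact in this distance, and every graphon is within $22/\sqrt{\log n}$ of an $n$-vertex graph \cite[Chapters 9 and 10]{Lovasz}. So $\min\Psi$ is attained and can be computed to any accuracy. The second search halts when it has certified $\min\Psi>0$, which happens exactly when $H$ is not exceptional.
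\end{proof}

\begin{corollary}
For $s\ge2$, the star $K_{1,s}$ is exceptional if and only if $s$ is odd. In that case $d(K_{1,s},W)\ge3$ only for the balanced complete $\frac{s+1}2$-partite graphon.
\end{corollary}

\begin{proof}
Suppose $d\ge3$. By Theorem \ref{thm:rigid} we may write $W=W_{G,p}$, where distinct vertices of $G$ have distinct neighborhoods. The degree function $\deg_W(x)=\int W(x,z)\dd z$ is positive, since $kt=\kappa_1\le k\deg_W$. So $B>0$, and
\[
A(x,y)=s(s-1)\int W(x,z)W(y,z)\deg_W(z)^{s-2}\dd z
\]
is an inner product of the two neighborhoods. By \eqref{eq:AB}, its block values satisfy $A_{ij}\le k(k-1)t$, with equality exactly when $ij\notin E(G)$. As in the proof for $s=2$ in \cite{BCJ}, equality in the Cauchy--Schwarz inequality shows that non-adjacent vertices of $G$ have the same neighborhood, and hence coincide. Since $t<1$, some vertex $j$ has no loop. A vertex $i$ with a loop would be adjacent to everything, giving $A_{ii}\ge A_{jj}=k(k-1)t$, a contradiction. So $G=K_q$.

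Example \ref{ex:star} settles $q\ge3$. For $q=2$, put $m=s-1$. By \eqref{eq:two}, $d\ge3$ means
\[
m\tanh m\theta=k\tanh\theta,\qquad m^2/\cosh^2m\theta=k/\cosh^2\theta .
\]
If $\theta\ne0$, division gives $\sinh2m\theta=m\sinh2\theta$. Then $m=1$ and $k=1$, which is absurd. For $\theta=0$ the condition is $(s-1)^2=s+1$, that is, $s=3$.
\end{proof}

Both conclusions of Theorem \ref{thm:rigid} can fail when $H$ is not bipartite.

\begin{theorem}\label{thm:infinite}
There are a (disconnected) graph $H$ and a graphon $W$ with $d(H,W)=3$ such that $\bk_3\notin V^{\otimes3}$ for every finite-dimensional $V\subset L^2[0,1]$. In particular, $W$ is not a step function, and $Y(H,W)$ is not a polynomial in finitely many of the variables $I_1(f)$.
\end{theorem}

We leave two questions open.

\begin{problem}
Is it decidable whether an arbitrary graph is exceptional?
\end{problem}

\begin{problem}
Does the ratio $d^*(k)/k$ in \eqref{eq:linear} converge, and if so, to what?
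\end{problem}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:pflimit}

Since $t<1$, the graph $H$ has an edge, so $k\ge2$. In view of \cite[Theorem 2.9]{BCJ}, we may assume $\bk_1=0$, $\bk_2=0$, and $\sigma=0$. Then $WB=0$ a.e.\ on $\{W<1\}$. For each edge $ab$ we have $t_{a,b}\le WB$, and hence $\int F\,\one\{W(x_a,x_b)<1\}=0$. So $F\in\{0,1\}$ a.e. Given the labels, each labelled copy of $H$ is therefore present with probability $0$ or $1$. Writing $F^{\mathrm s}$ for the symmetrization of $F$, we get almost surely
\begin{equation}\label{eq:U}
X_n(H,W)=\frac{(n)_k}{|\Aut(H)|}\,T_n,\qquad T_n:=\binom nk^{-1}\sum_{i_1<\dots<i_k}F^{\mathrm s}(U_{i_1},\dots,U_{i_k}).
\end{equation}
Also $f_j:=\kappa_j/(k)_j$ is the conditional expectation of $F^{\mathrm s}$ given its first $j$ arguments.

If $\bk_k=0$, then almost surely every $k$-set in $G(n,W)$ spans exactly $k!\,t$ labelled copies of $H$. By Ramsey's theorem, for large $n$ some $k$-set is a clique or an independent set, and so spans $k!$ or $0$ copies. This contradicts $0<t<1$. Hence $d$ is well defined and $d\le k$.

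The limit theorem for degenerate $U$-statistics (\cite{RV,DM}; see also \cite[Chapter 11]{GHS}) states that if $f_j$ is constant for all $j<d$, then $n^{d/2}(T_n-t)\dto\binom kdI_d(f_d-t)$. With \eqref{eq:U}, this gives \eqref{eq:limit}. The variance is positive by the definition of $d$. \qed

\section{Proof of Theorem \ref{thm:degree}}\label{sec:pfdegree}

Fix $q\ge3$ and $G=K_q$. Write
\[
u=(1/q,\dots,1/q),\qquad \Pi=z_1\cdots z_q,\qquad z_L=\sum_{i\in L}z_i,\qquad z_i'=z_{[q]\setminus\{i\}} .
\]
The variable $y$ always lies in $\R^q_0$. By Lemma \ref{lem:block}, we need a graph whose polynomial $P$ is flat at $u$ to a prescribed order. We shall encode polynomials by coloring constraints, at the price of a factor $\Pi^M$ coming from auxiliary vertices. That factor is not flat, and a graph built to cancel it brings auxiliary vertices of its own. The main point, Proposition \ref{prop:cancel}, is that such a graph can cancel a larger power of $\Pi$ than it creates.

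\subsection{Encoding Polynomials by List Colorings}
A \emph{list graph} $\Gamma$ is a graph with a non-empty list $L(v)\subseteq[q]$ at each vertex, such that every component has a vertex with $L(v)\ne[q]$. Let $R_\Gamma(z)=\sum_\phi\prod_vz_{\phi(v)}$, summed over the proper colorings with $\phi(v)\in L(v)$ for all $v$. A non-zero polynomial is \emph{realizable} if it is a positive multiple of some $R_\Gamma$. Its degree is then $|V(\Gamma)|$. Disjoint unions show that products of realizable polynomials are realizable. The polynomials $1$, $\Pi$, and $z_L$ for $\emptyset\ne L\subsetneq[q]$ are realizable.

Given $\Gamma$, form $H(\Gamma)$ by adding a clique on new vertices $1,\dots,q$ and joining each $v$ to the $i\notin L(v)$. This graph is connected. Conditioning on the coloring of the clique shows that its polynomial is
\begin{equation}\label{eq:palette}
P(z)=\sum_{\tau}(\Pi R_\Gamma)(z_\tau),\qquad z_\tau:=(z_{\tau(1)},\dots,z_{\tau(q)}),
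\end{equation}
where $\tau$ runs over the permutations of $[q]$.

Simulating Boolean constraints by colorings is a standard device from NP-completeness proofs \cite{GJS}. We need a version that counts colorings exactly, and that stores a table with $T$ rows and $D$ columns on $O(T+D)$ vertices.

\begin{lemma}\label{lem:table}
Let $w_1,\dots,w_T\in[0,2^D)$ be integers, not all zero, and let $\emptyset\ne L_{j,v}\subsetneq[q]$ for $j\in[T]$ and $v\in[m]$. Then
\[
\Pi^M\sum_{j=1}^Tw_j\prod_{v=1}^mz_{L_{j,v}}
\]
is realizable for some $M\le C(T+D+m)$, where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
\emph{Step 1: Boolean constraints.} A \emph{switch} $x$ is a triangle $x^1x^2x^3$ with $L(x^i)=\{1,2,3\}\setminus\{i\}$. It has two colorings, $x^i\mapsto i+1$ (\emph{true}) and $x^i\mapsto i-1$ (\emph{false}), taken modulo $3$. Shrinking a list fixes its value. For distinct switches $x_1,x_2,x_3$:
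\begin{itemize}
\item the edge $x_1^1x_2^1$ imposes exactly the constraint $x_2=\neg x_1$;
\item the edge $x_1^1x_2^2$ imposes exactly the constraint $x_2\Rightarrow x_1$;
\item a new vertex with list $\{1,2,3\}$, joined to $x_1^1,x_2^2,x_3^3$, has no available color if the three values are equal, and exactly one otherwise.
\end{itemize}
We create every switch together with its negation. Then any implication between two literals costs no vertices. The constraint that exactly one of three literals is true costs one vertex: forbid each pair from being true, and forbid all three from being equal.

\emph{Step 2: The weights.} Create switches $s_1,\dots,s_T$, $r_0,\dots,r_{D-1}$, and $f_1,\dots,f_{D-1}$. To make exactly one $s_j$ true, add switches $e_0,\dots,e_T$ with $e_0$ false and $e_T$ true, and require exactly one of $e_{j-1},s_j,\neg e_j$ to be true for each $j$. This says $e_j=e_{j-1}+s_j$, so the $e_j$ are determined by the $s_j$. Make exactly one $r_i$ true in the same way. Impose $s_j\Rightarrow\neg r_i$ whenever the binary digit of $2^i$ in $w_j$ is zero, and $r_i\Rightarrow\neg f_l$ whenever $l>i$. Say that a coloring is in \emph{state} $j$ if $s_j$ is true. Each permitted $r_i$ leaves $2^i$ choices for the $f_l$, so there are exactly $w_j$ colorings in state $j$. We have used $O(T+D)$ vertices.

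\emph{Step 3: Prescribed colors.} For any $\chi:[T]\to[q]$ we can add $O_q(1)$ vertices, to which every coloring extends uniquely, such that one of them has color $\chi(j)$ in state $j$. If $\chi$ takes values in $\{2,3\}$, use the vertex $x^1$ of a new switch $x$, imposing $s_j\Rightarrow x$ or $s_j\Rightarrow\neg x$ for each $j$. Next, a vertex with list $\{a,b\}$ can be completed to a triangle by new vertices with lists $\{b,c\}$ and $\{c,a\}$, where $c\notin\{a,b\}$. The colorings of this triangle are $(a,b,c)$ and $(b,c,a)$. Doing this at most twice handles every $\chi$ with values in a pair of colors. For general $\chi$, create for each pair $\{a,b\}$ a vertex whose color in state $j$ lies in $\{a,b\}\setminus\{\chi(j)\}$. A new vertex with list $[q]$, joined to all of these, has $\chi(j)$ as its only available color.

\emph{Step 4: The output.} For each $v\in[m]$, use Step 3 to create $q-1$ vertices whose set of colors in state $j$ is $[q]\setminus L_{j,v}$. Join them to a new \emph{output} vertex with list $[q]$, which then contributes the factor $z_{L_{j,v}}$. Let $M=O_q(T+D+m)$ be the number of non-output vertices so far. Complete each of them to its own copy of $K_q$ with $q-1$ new vertices of list $[q]$. Whatever the color of the old vertex, this clique contributes the factor $(q-1)!\,\Pi$. Every component contains a switch, so we have a list graph with the required polynomial.
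\end{proof}

\subsection{Cancelling the Auxiliary Vertices}
We next find a distribution that shares linearly many moments with the binomial distribution but has a much smaller table. Let $\pi_j=\binom mjq^{-j}(1-1/q)^{m-j}$.

\begin{lemma}\label{lem:round}
For $0<\eps<1/q$ there is $K=K(q,\eps)$ such that the following holds whenever $d\ge1$, $m\ge Kd$, and $q\mid m$. There are integers $w_0,\dots,w_m\ge0$, with $w_j=0$ for $|j-m/q|>\eps m$ and with sum $N\in[1,e^{\eps^2m}]$, such that
\[
\sum_jw_jf(j)=N\sum_j\pi_jf(j)\qquad\text{for all polynomials $f$ of degree at most $d$.}
\]
\end{lemma}

\begin{proof}
Let $j_0=m/q$, and let $N$ be the largest power of $q$ not exceeding $e^{\eps^2m}$. For large $K$ we have $d\le\eps m$ and $q^d\mid N$. If $|j-j_0|>\eps m$, then Hoeffding's inequality gives $\pi_j\le e^{-2\eps^2m}$, so $\lfloor N\pi_j\rfloor=0$.

The Lagrange polynomials for the nodes $j_0,\dots,j_0+d$ are
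\[
\ell_i(j)=\binom{j-j_0}{i}\binom{j_0+d-j}{d-i},\qquad 0\le i\le d .
\]
They are integer-valued, and $|\ell_i(j)|\le m^d/(i!\,(d-i)!)\le(2em/d)^d$ for $0\le j\le m$. Define
\[
\gamma_i:=\sum_{j=0}^m\bigl(N\pi_j-\lfloor N\pi_j\rfloor\bigr)\ell_i(j),\qquad
w_j:=\lfloor N\pi_j\rfloor+\sum_{i=0}^d\gamma_i\one\{j=j_0+i\}.
\]
The required identity holds for each $\ell_i$, and hence for every $f$ of degree at most $d$. In particular $\sum_jw_j=N$. Each $\ell_i$ is an integer combination of the polynomials $\binom jr$ with $r\le d$, and $\sum_j\pi_j\binom jr=\binom mrq^{-r}$. So the $\gamma_i$ are integers.

It remains to check that $N\pi_{j_0+i}\ge|\gamma_i|$. Since $j_0$ is the mode, $\pi_{j_0}\ge1/(m+1)$. For large $K$ we have $\pi_{j+1}/\pi_j=\frac{m-j}{(q-1)(j+1)}\ge\frac12$ whenever $j_0\le j<j_0+d$. Hence
\[
N\pi_{j_0+i}\ge\frac{e^{\eps^2m}\,2^{-d}}{q(m+1)},\qquad\text{while}\qquad|\gamma_i|\le(m+1)\Bigl(\frac{2em}d\Bigr)^d .
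\]
It suffices that $\eps^2\ge\frac1m\log\bigl(q(m+1)^2\bigr)+\frac dm\log\frac{4em}d$, which holds once $m/d$ is large enough.
\end{proof}

\begin{prop}\label{prop:cancel}
For all integers $d,M\ge1$ there is a realizable $R$, of degree $O_q(d+M)$, such that
\[
(\Pi^MR)(u+y)=1+O(|y|^{d+1}).
\]
\end{prop}

\begin{proof}
Let $\eps=\eps(q)$ be a small constant, chosen below. Let $m$ be the least multiple of $q$ with $m\ge\max\{Kd,\,2qM,\,1/\eps\}$, and take the $w_j$ from Lemma \ref{lem:round}. Put
\[
\varphi(x):=\sum_j\frac{w_j}N\,\varphi_j(x),\qquad \varphi_j(x):=(qx)^j\Bigl(\frac{q(1-x)}{q-1}\Bigr)^{m-j}.
\]
We have $\sum_j\pi_j\varphi_j\equiv1$, and $\varphi_j^{(r)}(1/q)$ is a polynomial in $j$ of degree at most $r$. Therefore
\begin{equation}\label{eq:flat}
\varphi(x)=1+O(|x-1/q|^{d+1}).
\end{equation}
Let $b=\lfloor\eps m\rfloor$ and $j_\pm=m/q\pm b$. For a constant $c>0$,
\[
\varphi(x)=c\,x^{j_-}(1-x)^{m-j_+}\psi(x,1-x),\qquad
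\psi(x,x'):=\sum_{l=0}^{2b}w_{j_-+l}\,(q-1)^l\,x^l(x')^{2b-l}.
\]
The coefficients of $\psi$ are non-negative integers not exceeding $e^{\eps^2m}q^{2\eps m}$. By Lemma \ref{lem:table}, for each $i\in[q]$ the polynomial $\Pi^{M_i}\psi(z_i,z_i')$ is realizable for some $M_i\le C'\eps m$. Here $C'$ depends on $q$ but not on $\eps$. Choose $\eps$ so that $(qC'+1)\eps\le1/(2q)$. Then
\[
M+\sum_iM_i\le\frac m{2q}+qC'\eps m\le j_-,
\]
and consequently
\[
R:=c^q\,\Pi^{j_--M}\prod_{i=1}^q(z_i')^{m-j_+}\psi(z_i,z_i')
\]
is realizable. Its degree is at most $qm=O_q(d+M)$. On the simplex, $\Pi^MR=\prod_i\varphi(z_i)$, and \eqref{eq:flat} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $S=q^d(z_1+z_1')^d+((q-1)z_1-z_1')^d$, so that $S(u+y)=q^d(1+y_1^d)$. As a form in $z_1$ and $z_1'$, it has $d+1$ positive integer coefficients, each less than $2(2q)^d$. By Lemma \ref{lem:table}, some list graph $\Gamma_1$ realizes $\Pi^{M_0}S$ with $M_0=O_q(d)$.

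Let $k_0=|V(H_0)|$. Give $H_0$ singleton lists according to a proper coloring, and add isolated vertices with singleton lists to obtain a list graph $\Gamma_2$ that realizes $\Pi^{k_0}$. Let $\Gamma_3$ realize the polynomial in Proposition \ref{prop:cancel} for $M=M_0+k_0+1$.

The graph $H=H(\Gamma_1\sqcup\Gamma_2\sqcup\Gamma_3)$ is connected, has $O_q(d+k_0)$ vertices, and contains $H_0$ as an induced subgraph. It is $q$-colorable and has an edge, so $0<t<1$. By \eqref{eq:palette},
\[
P(u+y)=t\Bigl(1+\frac1q\sum_{i=1}^qy_i^d\Bigr)+O(|y|^{d+1}).
\]
For $d\ge2$ the form $\sum_iy_i^d$ is non-zero at $(2,-1,-1,0,\dots,0)\in\R_0^q$. Lemma \ref{lem:block} now gives both the principal degree and the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:laws}}\label{sec:pflaws}

Let $q=\max\{3,r+1\}$, and keep the notation of Section \ref{sec:pfdegree}. At $u$ only symmetric forms $Q$ can occur. We therefore move to a nearby point $p$ and control the $q!$ terms of \eqref{eq:palette} separately.

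Use the first $q-1$ coordinates on the open simplex and on $\R_0^q$. For a smooth function $f$, let $J_pf\in\R^\nu$ list its partial derivatives of orders $1,\dots,d$ at all the points $p_\tau$. Let $\mathcal L$ be the set of logarithms of realizable polynomials, regarded as functions on the open simplex. It is closed under addition. Finitely many vectors \emph{positively span} $\R^\nu$ if every vector is a non-negative combination of them. This property is preserved by small perturbations of the vectors.

\begin{lemma}\label{lem:span}
There are a finite set $\mathcal L_0\subset\mathcal L$ and a non-empty open subset of the simplex on which the vectors $J_pf$, $f\in\mathcal L_0$, positively span $\R^\nu$.
\end{lemma}

\begin{proof}
Fix $v\in\R_0^q$ with distinct coordinates. The points $v_\tau$ are distinct, so by Hermite interpolation there are finitely many non-constant monomials $y^\alpha$ in $y_1,\dots,y_{q-1}$ such that the vectors $J_vy^\alpha$ span $\R^\nu$. For small rational $\eta>0$, the forms
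\[
z_{[q]}^{|\alpha|}\pm\eta\prod_{i<q}\bigl(z_i-z_{[q]}/q\bigr)^{\alpha_i}
\]
have positive rational coefficients. By Lemma \ref{lem:table} with singleton lists, each becomes realizable after multiplication by a power of $\Pi$. Cancelling that power by Proposition \ref{prop:cancel}, we obtain $f_{\alpha,\pm}\in\mathcal L$ with
\[
f_{\alpha,\pm}(u+y)=\pm\eta y^\alpha+O(|y|^{|\alpha|+1}).
\]
These functions are analytic, so $\delta^{-|\alpha|}J_v[f_{\alpha,\pm}(u+\delta\,\cdot)]\to\pm\eta J_vy^\alpha$ as $\delta\downarrow0$. The limits positively span $\R^\nu$. Hence so do the vectors $J_v[f_{\alpha,\pm}(u+\delta\,\cdot)]$ for some small $\delta>0$. They are the images of the vectors $J_{u+\delta v}f_{\alpha,\pm}$ under a single invertible diagonal matrix. The conclusion therefore holds at $p=u+\delta v$, and on a neighborhood of that point.
\end{proof}

Rational points are dense on the unit sphere, so we can choose $p$ in this open set with $p_i=a_i^2$ and all $a_i$ positive and rational. Let $W=W_{K_q,p}$.

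The set $\Lambda=J_p\mathcal L$ consists of rational vectors, contains $0$, and is closed under addition. By Lemma \ref{lem:span} and Carath\'eodory's theorem, every rational vector is a non-negative rational combination of elements of $\Lambda$. So every rational vector has a positive integer multiple in $\Lambda$. It follows that $\Lambda$ is a group: if $\lambda\in\Lambda$ and $-j\lambda\in\Lambda$ with $j\ge1$, then $-\lambda=-j\lambda+(j-1)\lambda\in\Lambda$.

The reflection exchanging $a$ with the last coordinate vector is a rational orthogonal matrix. Hence $a^\perp$ contains rational orthonormal vectors $b_1,\dots,b_r$. Define
\[
\beta_l(y):=\sum_ib_{l,i}\,y_i/a_i,\qquad Q:=\sum_\alpha c_\alpha\,\beta_1^{\alpha_1}\cdots\beta_r^{\alpha_r}.
\]
For $\xi$ as in Lemma \ref{lem:block}, the vector $(\xi_i/a_i)_i$ has covariance $I-aa^{\mathsf T}$. So the $\beta_l(\xi)$ are independent standard Gaussians, and $\wick{Q(\xi)}$ has the law of $Y$.

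Let $\mu\in\R^\nu$ be the rational vector that lists the derivatives of $Q(\cdot-p)$ at $p$, and zeros at all the other points $p_\tau$. For some integer $j\ge1$ we have $j\mu-J_p\log\Pi\in\Lambda$. Thus some list graph $\Gamma$ satisfies $J_p\log(\Pi R_\Gamma)=j\mu$. For $H=H(\Gamma)$, formula \eqref{eq:palette} gives
\[
P(p+y)=t+j\,(\Pi R_\Gamma)(p)\,Q(y)+O(|y|^{d+1}),
\]
and Lemma \ref{lem:block} completes the proof. \qed

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:pfrigid}

Since $H$ is bipartite, $t>0$, and $\sigma=0$, we may take $W$ to be $\{0,1\}$-valued, by \cite[Theorem 4.3]{BCJ}. Write $W_x=W(x,\cdot)$. In the identity $\kappa_1(x)=kt$, an isolated vertex of $H$ contributes $t$ and every other vertex contributes at most $\int W_x$. Hence $\int W_x\ge t$ for a.e.\ $x$.

We work in the space of neighborhoods, following Lov\'asz and Szegedy \cite{LS}. Let $\Omega\subset L^1[0,1]$ be the support of the law of $W_{U_1}$. It is a closed set of indicator functions, each with integral at least $t$, and $W_x\in\Omega$ for a.e.\ $x$. We shall show that $\Omega$ is compact and discrete.

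For measurable $f,g:[0,1]\to[0,1]$, define
\[
t^-_{a,b}(f,g):=\int\prod_{r\sim a,\ r\ne b}f(x_r)\prod_{s\sim b,\ s\ne a}g(x_s)\prod_{rs\in E(H-a-b)}W(x_r,x_s)\prod_{r\ne a,b}\dd x_r ,
\]
where $\sim$ denotes adjacency in $H$. Define $A(f,g)$ and $B(f,g)$ as the corresponding sums, so that $A(x,y)=A(W_x,W_y)$ and $B(x,y)=B(W_x,W_y)$. Both are symmetric, non-decreasing in each argument, and Lipschitz in $L^1$. Put $\Delta=k(k-1)t-A$. Since $\bk_2=0$, \eqref{eq:AB} gives $\Delta(W_x,W_y)=W(x,y)B(W_x,W_y)$ a.e. Passing to limits in $L^1$, we get
\begin{align}
\Delta(f,W_y)&=f(y)B(f,W_y)&&\text{for every $f\in\Omega$ and a.e.\ $y$,}\label{eq:D1}\\
\Delta(f,g)&\in\{0,B(f,g)\}&&\text{for all $f,g\in\Omega$.}\label{eq:D2}
\end{align}
Fix a bipartition $(V_1,V_2)$ of $H$ and an edge $ab$ with $a\in V_1$ and $b\in V_2$.

\begin{claim}\label{cl:lower}
If $f\in\Omega$ and $S\subseteq\{f=1\}$ is measurable, then $\int_SB(f,W_y)\dd y\ge(t|S|)^{k^2}$. Consequently,
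\begin{equation}\label{eq:D3}
f(y)=\one\{\Delta(f,W_y)>0\}\qquad\text{for a.e.\ }y.
\end{equation}
\end{claim}

\begin{proof}
In $\int_St^-_{a,b}(f,W_y)\dd y$, restrict all the variables indexed by $V_2$ to $S$. The factors involving $f$ become $1$. Inserting further factors of $W$ and applying Jensen's inequality twice, we bound the integral below by
\[
\int_{[0,1]^{V_1}\times S^{V_2}}\prod_{r\in V_1,\,s\in V_2}W(x_r,x_s)\ \ge\ \Bigl(\int_{[0,1]\times S}W\Bigr)^{|V_1||V_2|}\ \ge\ (t|S|)^{k^2}.
\]
In particular $B(f,W_y)>0$ for a.e.\ $y$ with $f(y)=1$, and \eqref{eq:D3} follows from \eqref{eq:D1}.
\end{proof}

\begin{claim}
The space $\Omega$ is compact.
\end{claim}

\begin{proof}
Let $f_n\in\Omega$. Passing to a subsequence, assume $f_n\to f$ weakly in $L^2$, where $0\le f\le1$. The tensor powers also converge weakly, so $A(f_n,W_y)\to A(f,W_y)$ and $B(f_n,W_y)\to B(f,W_y)$ for every $y$. By \eqref{eq:D1}, $f_n(y)$ converges for a.e.\ $y$ outside $S_0:=\{y:B(f,W_y)=0\}$. By bounded convergence $\int_{S_0}B(f_n,W_y)\dd y\to0$, so Claim \ref{cl:lower} gives $|S_0\cap\{f_n=1\}|\to0$. Hence $f_n$ converges in $L^1$.
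\end{proof}

\begin{claim}
For each $f\in\Omega$, the open set $\mathcal N(f):=\{g\in\Omega:\Delta(f,g)>0\}$ is also closed.
\end{claim}

\begin{proof}
Let $g_n\in\mathcal N(f)$ converge to $g$. By \eqref{eq:D2} and continuity, $\Delta(f,g)=B(f,g)$, so we must show that $B(f,g)>0$. Since $\int g>0$, \eqref{eq:D3} provides some $h\in\mathcal N(g)$. Fix $n$ so large that $\Delta(g_n,h)>0$. Choose neighborhoods $O_1\ni g_n$ and $O_2\ni h$ in $\Omega$ such that $\Delta>0$ on $\{f\}\times O_1$, on $O_1\times O_2$, and on $O_2\times\{g\}$.

The sets $S_i=\{x:W_x\in O_i\}$ have positive measure, by the definition of the support. By \eqref{eq:D3}, we have $f=1$ a.e.\ on $S_1$, $g=1$ a.e.\ on $S_2$, and $W=1$ a.e.\ on $S_1\times S_2$. Placing $V_2\setminus\{b\}$ in $S_1$ and $V_1\setminus\{a\}$ in $S_2$ shows that $t^-_{a,b}(f,g)>0$.
\end{proof}

Now fix $f\in\Omega$. The set $\mathcal N(f)$ is compact, so $\Delta(f,\cdot)$ is bounded away from zero on it. Thus $\mathcal N(f')\supseteq\mathcal N(f)$ for every $f'\in\Omega$ close enough to $f$, and then $f'\ge f$ by \eqref{eq:D3}. Since $A$ is non-decreasing, it follows that $\Delta(f',\cdot)\le\Delta(f,\cdot)$, and \eqref{eq:D3} gives $f'\le f$. So every point of $\Omega$ is isolated, and $\Omega$ is finite. Therefore $W(x,y)=\one\{\Delta(W_x,W_y)>0\}$ is a.e.\ a block graphon. The statement about $Y(H,W)$ follows from Lemma \ref{lem:block}. \qed

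\section{Proof of Theorem \ref{thm:infinite}}\label{sec:pfinfinite}

Identify $[0,1]$, up to null sets, with $\Z_7\times\Z_4^{\mathbb N}$ under the uniform product measure. Put $W((i,\omega),(i',\omega'))=1$ if there is a \emph{step} $s\in\{\pm1,\pm2\}$ such that $i'-i\equiv s\pmod7$ and the first non-zero coordinate of $\omega'-\omega$ equals $s$ modulo $4$. Put $W=0$ otherwise. The \emph{level} of an edge is the length of the longest common prefix of $\omega$ and $\omega'$.

Let $G$ be the graph on $\Z_{28}\cong\Z_7\times\Z_4$ in which two elements are adjacent when they differ by $\pm1$ or $\pm2$. Fix a large integer $a$. For $e\in\Z_{28}$, let $H_e$ be the blow-up of $G$ in which the vertex $v$ is replaced by an independent class of size
\[
m_e(v)=a+(a-1)\bigl(\one\{v=0\}-\one\{v=e\}\bigr)\ge1 .
\]
Each $H_e$ has $\ell=28a$ vertices. Put $\rho=4^{1-\ell}$. A \emph{random homomorphism} from a graph to $W$ is a random point with density $F/t$.

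\begin{claim}\label{cl:hom}
We have $t(H_e,W)>0$, and a random homomorphism from $H_e$ to $W$ is generated by the following independent choices. Choose a level $L\ge0$ with probability $(1-\rho)\rho^L$, and a uniform prefix of length $L$ common to all vertices. Choose a uniform $v_0\in\Z_{28}$ and a uniform sign, and set $(i,\omega_{L+1})=v_0\pm v$ for all vertices in the class of $v$. Choose all later coordinates independently and uniformly. In particular, the image of each vertex is uniformly distributed.
\end{claim}

\begin{proof}
A $3$-coloring of $G$ would have period $3$, so there is none. However, $G-0$ is $3$-colored by the residues of $1,\dots,27$ modulo $3$. Hence every endomorphism of $G$ is onto, and so is an automorphism. The edges of difference $\pm1$ are exactly those that lie in two triangles, so the automorphisms are the $56$ maps $v\mapsto v_0\pm v$. A homomorphism $H_e\to G$ restricts to an automorphism on each transversal of the classes. Two transversals that differ in one vertex give the same automorphism, so the homomorphism is constant on classes.

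Consider a triangle in $W$ with steps $s_1,s_2,s_3$ in cyclic order. Their sum is divisible by $7$, so it is $0$. Look at the first coordinate in which the three sequences are not all equal. If the endpoints of one edge, say the first, agreed there, then $s_2+s_3\equiv0\pmod4$. This would give $4\mid s_1$, which is false. So the three edges have the same level.

Any two edges of $H_e$ are linked by a chain of triangles in which consecutive triangles share an edge. Therefore a homomorphism to $W$ maps all edges to the same level $L$. It consists of a common prefix of length $L$, a homomorphism to $G$ given by $(i,\omega_{L+1})$, and arbitrary later coordinates. Conversely, all such data give homomorphisms. Those of level $L$ have measure $56\cdot4^L(28\cdot4^L)^{-\ell}$, which is proportional to $\rho^L$.
\end{proof}

Let $N_e(g)$ count the ordered pairs of distinct vertices of $H_e$ whose classes differ by $g\in\Z_{28}$. Then $\sum_gN_e(g)=\ell(\ell-1)$, and
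\[
N_e(g)=28a^2-(a-1)^2\bigl(\one\{g=e\}+\one\{g=-e\}\bigr)\qquad(g\ne0).
\]
Define
\[
N(g):=\frac{\ell(\ell-1)}{28(1-\rho)}\bigl(1-4\rho\,\one\{4\mid g\}\bigr),\qquad
\lambda_e:=\frac{28a^2-N(e)}{2(a-1)^2}\quad(e\ne0),
\]
and $\lambda_0:=1-\sum_{e\ne0}\lambda_e$. As $a\to\infty$,
\begin{equation}\label{eq:lambda}
(a-1)^2\lambda_e=a/2+o(1)\qquad(e\ne0),
\end{equation}
so $\lambda$ is a rational probability vector for large $a$. By construction, $\sum_e\lambda_eN_e(g)=N(g)$ for $g\ne0$. This also holds for $g=0$, since both sides sum over $g$ to $\ell(\ell-1)$. Let $M$ be a common denominator of the $\lambda_e$, and let $H$ be the disjoint union of $M\lambda_e$ copies of $H_e$, for $e\in\Z_{28}$.

\begin{claim}
We have $d(H,W)\ge3$.
\end{claim}

\begin{proof}
Clearly $0<t<1$ and $\sigma=0$, so it suffices to show that $\kappa_2$ is constant. The function $\kappa_2/t$ is the sum, over ordered pairs of distinct vertices, of the joint density of their images under a random homomorphism. A pair from different components contributes $1$.

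Take points $(i,\omega)$ and $(i',\omega')$ whose sequences have a longest common prefix of length $L$. Put $g_0=(i'-i,0)$ and $g_1=(i'-i,\omega'_{L+1}-\omega_{L+1})$, so that $4\mid g_0$ and $4\nmid g_1$ in $\Z_{28}$. By Claim \ref{cl:hom}, the pairs inside one copy of $H_e$ contribute
\[
28(1-\rho)\Bigl[\sum_{j<L}(4\rho)^jN_e(g_0)+(4\rho)^LN_e(g_1)\Bigr].
\]
The $\lambda$-average of this is $\ell(\ell-1)\bigl[(1-4\rho)\sum_{j<L}(4\rho)^j+(4\rho)^L\bigr]=\ell(\ell-1)$, which does not depend on the two points.
\end{proof}

It remains to examine $\bk_3$. Let $\varphi=4\cdot\one_{\{0\}}-1$ on $\Z_4$, which has mean zero. Fix $L\ge0$ and real numbers $(c_w)_{w\in\Z_4^L}$, and put $f(i,\omega)=c_{\omega_1\dots\omega_L}\,\varphi(\omega_{L+1})$. Then $t^{-1}\int\bk_3f^{\otimes3}$ is the expected sum, over ordered triples of distinct vertices, of the product of the values of $f$ at their images.

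A triple that meets more than one component contributes zero. Within one component, the levels below $L$ also contribute zero, because the coordinates $\omega_{L+1}$ are then independent and uniform. The level is at least $L$ with probability $\rho^L$. In that case the component has a common uniform prefix of length $L$, and deleting it leaves an independent random homomorphism. Hence
\begin{equation}\label{eq:cubic}
t^{-1}\int\bk_3\,f^{\otimes3}=M\gamma\,(\rho/4)^L\sum_wc_w^3 ,
\end{equation}
where $\gamma$ does not depend on $L$. Explicitly, $\gamma$ is the $\lambda$-average of $\E(S_1^3-3S_1S_2+2S_3)$, where $S_j$ is the sum of $\varphi(\omega_1)^j$ over the vertices of $H_e$.

The positive levels contribute $O(\rho\ell^3)=o(1)$ to $\gamma$. At level $0$, the variable $S_1=(a-1)(\varphi(v_0)-\varphi(v_0\pm e))$ is symmetric, with $\E S_1^2=8(a-1)^2\one\{4\nmid e\}$. Moreover $S_2=2S_1+3\ell$, because $\varphi^2=2\varphi+3$, and $\E S_3=6\ell$. There are $21$ values of $e$ with $4\nmid e$, so \eqref{eq:lambda} gives
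\[
\gamma=12\ell-48\cdot21\cdot\frac a2+o(1)=-168a+o(1).
\]
Thus $\gamma\ne0$ for large $a$, and $d(H,W)=3$.

Finally, if $\bk_3\in V^{\otimes3}$, then the left side of \eqref{eq:cubic} depends on at most $\dim V$ linear functions of $(c_w)$. The form $\sum_wc_w^3$ is not invariant under any non-zero translation. Hence $\dim V\ge4^L$ for every $L$. \qed

\end{document}
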